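\documentclass[3p,number,sort&compress]{elsarticle}
\usepackage{amssymb,amsmath}

\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ind}{\operatorname{Ind}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newproof{proof}{Proof}
\numberwithin{equation}{section}

\begin{document}
\title{On the reduction of Fredholm theory on variable Lebesgue spaces to constant exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=L_N^{p(\cdot)}(\Gamma,w)$ be a weighted variable Lebesgue space over the real line or a composed Carleson curve, and let the maximal operator be bounded on $X$ and on its dual. On the line this just means that the Cauchy singular integral operator $S$ is bounded on $X$. Let $A$ be a sum of products of $S$ and bounded measurable matrix functions. We prove that $A$ is Fredholm on $X$ if and only if, for every value $q$ of the exponent, it is locally Fredholm near the set $\{p=q\}$ on the standard Lebesgue space $L_N^q$ with the Muckenhoupt weight $w\sigma^{1/q-1/p}$. Here $\sigma$ is any sufficiently large admissible density. No regularity of the coefficients, the exponent or the weight is assumed. For log-H\"older exponents, including slowly oscillating ones of Lerner's type, the weights are explicit. An example shows that the factor $\sigma^{1/q-1/p}$ cannot be omitted even for continuous exponents with a limit at infinity. The same example disproves a conjecture of Diening and H\"ast\"o on the maximal operator.
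\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
Let $\Gamma$ be either $\R^d$ or a compact Ahlfors regular subset of a Euclidean space. The latter means that, for some $d>0$, the $d$-dimensional Hausdorff measure $|B|$ of every ball $B$ of $\Gamma$ of radius $r\le\operatorname{diam}\Gamma$ is comparable to $r^d$. We write $f_B$ for the mean of $f$ over $B$, and $Mf(x):=\sup_{B\ni x}|f|_B$ for the maximal function. The principal examples are the real line and composed Carleson curves, that is, Ahlfors regular unions of finitely many oriented rectifiable simple arcs having at most endpoints in common. In these two cases we put
\[
(Sf)(x):=\frac1{\pi i}\,\mathrm{p.v.}\!\int_\Gamma\frac{f(\tau)}{\tau-x}\,d\tau,
\qquad P:=\frac{I+S}2,\qquad Q:=\frac{I-S}2.
\]

An exponent is a measurable function $p$ on $\Gamma$ whose essential range $\cR(p)$ is a compact subset of $(1,\infty)$. The extreme points of $\cR(p)$ are denoted by $p_-\le p_+$, and $p':=p/(p-1)$. For a measurable weight $w:\Gamma\to(0,\infty)$ and $f:\Gamma\to\C^N$, let
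\[
\rho(f):=\int_\Gamma|w(x)f(x)|^{p(x)}dx,
\qquad
\|f\|_X:=\inf\{\lambda>0:\rho(f/\lambda)\le1\},
\]
where $|\cdot|$ is the Euclidean norm. The functions of finite norm form the separable reflexive space $X=L_N^{p(\cdot)}(\Gamma,w)$. Up to an equivalent norm, its dual is $X'=L_N^{p'(\cdot)}(\Gamma,w^{-1})$. We call $X$ \emph{admissible} if $M$ is bounded on the scalar versions of $X$ and $X'$. By a theorem of Rutsky \cite{R14}, a space over $\R$ is admissible if and only if $S$ is bounded on it. For a constant $q\in(1,\infty)$, the space $L_N^q(\Gamma,v)$ is admissible if and only if $v$ is a Muckenhoupt weight, $v\in A_q$, which means that
\[
[v]_q:=\sup_B\,\big((v^q)_B\big)^{1/q}\big((v^{-q'})_B\big)^{1/q'}<\infty.
\]
A weight $u$ belongs to $A_1$ if $Mu\le Cu$.

Let $\cW$ be the set of all bounded linear operators $A$ on $L_N^2(\Gamma)$ such that
\begin{equation}\label{eq:W}
\sup_{[v]_2\le R}\|A\|_{L_N^2(\Gamma,v)\to L_N^2(\Gamma,v)}<\infty\quad\mbox{for every } R
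\end{equation}
and the commutator $[A,\phi]$ is compact on $L_N^2(\Gamma)$ for every compactly supported Lipschitz function $\phi$. This set is an algebra closed under taking adjoints, and its elements act boundedly on every admissible space (see Section~\ref{sec:densities}). It contains all multiplications by matrix functions $a\in L^\infty_{N\times N}(\Gamma)$. On the line and on composed Carleson curves it contains $S$ (see \cite{BK97}), and hence $aP+Q$. It also contains the $L^2$-bounded Calder\'on--Zygmund operators on $\Gamma$. On $\R$ it contains the Fourier multipliers of bounded variation, which are, up to a constant term, integrals of the operators $e^{i\lambda x}Pe^{-i\lambda x}I$ against finite measures.

Fredholm criteria on variable Lebesgue spaces have been established separately for particular classes of data. Piecewise continuous coefficients were treated by Kokilashvili and Samko \cite{KoS03}, and on Carleson Jordan curves by Karlovich \cite{K10,K11}. Rabinovich and Samko \cite{RS08,RS11} dealt with slowly oscillating data and with a class of composed curves. For measurable coefficients of Simonenko's type there are sufficient conditions \cite{P14}, and further sufficient conditions come from interpolation of the essential norm \cite{M26}. The criteria in these works require log-H\"older exponents. Karlovich and Spitkovsky \cite{KS11} proposed to go beyond such coefficients and exponents. For semi-almost periodic $a$ and slowly oscillating $p$, they showed that Fredholmness of $aP+Q$ forces its two almost periodic representatives to be invertible on $L_N^q(\R)$ for some limit values $q$ of $p$. In all these criteria the exponent is eventually replaced by constants. Our aim is to find the general law behind this, as a necessary and sufficient condition for all $A\in\cW$ and all admissible spaces.

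Fix an admissible space $X=L_N^{p(\cdot)}(\Gamma,w)$ and $q\in\cR(p)$. A property holds \emph{near the level $q$} if it holds on $\{|p-q|<\delta\}$ for some $\delta>0$. A sequence $\{f_n\}$ is \emph{concentrated at the level $q$} if $f_n=0$ outside $\{|p-q|<\delta_n\}$, where $\delta_n\to0$. For any admissible space $Y$ over $\Gamma$, define the local injection modulus
\[
\cJ_q(A;Y):=\inf\,\liminf_{n\to\infty}\|Af_n\|_Y,
\]
the infimum being taken over all weakly null sequences of unit vectors of $Y$ concentrated at the level $q$. Levels always refer to the fixed function $p$. We say that $A$ is \emph{locally Fredholm on $Y$ at the level $q$} if $\cJ_q(A;Y)>0$ and $\cJ_q(A^*;Y')>0$. The set of $z\in\C$ for which $A-zI$ fails to have this property is denoted by $\operatorname{sp}_q(A;Y)$. Local Fredholmness at a point $t\in\Gamma$ is defined in the same way, with the sets $\{x:|x-t|<\delta_n\}$.

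A positive function $\sigma\in L^1(\Gamma)$ is an \emph{admissible density} for $X$ if $w^{-1}\sigma^{1/p}\in A_1$ and $w\sigma^{1/p'}\in A_1$. With such a density we associate the spaces with constant exponents
\[
X_{q,\sigma}:=L_N^q\big(\Gamma,\,w\sigma^{1/q-1/p}\big)\qquad(1<q<\infty).
\]
There is always a large supply of them.

\begin{lemma}\label{le:supply}
If $X$ is admissible, then every nonnegative $h\in L^1(\Gamma)$ is majorized by an admissible density. For every admissible density $\sigma$ and every $q\in(1,\infty)$, the weight $w\sigma^{1/q-1/p}$ belongs to $A_q$.
\end{lemma}

These spaces determine the Fredholm theory on $X$ completely.

\begin{theorem}[Main result]\label{th:main}
Let $X=L_N^{p(\cdot)}(\Gamma,w)$ be admissible and $A\in\cW$. There is a function $h\in L^1(\Gamma)$ such that the following holds for every admissible density $\sigma\ge h$.
\begin{enumerate}[(a)]
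\item For all $q\in\cR(p)$ and $z\in\C$,
\[
\cJ_q(A-zI;X)=\cJ_q(A-zI;X_{q,\sigma}).
\]
\item The operator $A$ is Fredholm on $X$ if and only if, for every $q\in\cR(p)$, it is locally Fredholm on $X_{q,\sigma}$ at the level $q$. Moreover,
\[
\operatorname{sp}_{\rm ess}(A;X)=\bigcup_{q\in\cR(p)}\operatorname{sp}_q(A;X_{q,\sigma}).
\]
\item If $A$ is Fredholm on $X$, then its index on $X$ equals
$\dim\Ker(A;X_{p_+,\sigma})-\dim\Ker(A^*;(X_{p_-,\sigma})')$.
\end{enumerate}
\end{theorem}

The function $h$ comes from a variational principle and depends on $A$; one function can be chosen for any countable family of operators. For the exponents commonly used, the density can be eliminated altogether. Recall the local log-H\"older condition
\begin{equation}\label{eq:LH}
|p(x)-p(y)|\le\frac{C}{\log(e+1/|x-y|)}\qquad(x,y\in\Gamma).
\end{equation}

\begin{theorem}\label{th:explicit}
Let $X=L_N^{p(\cdot)}(\Gamma,w)$ be admissible, let $p$ satisfy \eqref{eq:LH}, and suppose that one of the following holds:
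\begin{enumerate}[(i)]
\item $\int_{\{p\ne p_\infty\}} c^{1/|p(x)-p_\infty|}dx<\infty$ for some $c\in(0,1)$ and $p_\infty\in(1,\infty)$; in this case put $\omega:=1$;
\item $\Gamma=\R^d$ and $|p(x)-p(y)|\le C/\log(e+|x|)$ whenever $|x|\le|y|\le2|x|$; in this case put $\omega(x):=(1+|x|)^d$.
\end{enumerate}
Then for every $q\in\cR(p)$ there is a weight $w_q\in A_q$ equal to $w\omega^{1/p-1/q}$ near the level $q$. For any choice of these weights, an operator $A\in\cW$ is Fredholm on $X$ if and only if, for every $q\in\cR(p)$, it is locally Fredholm on $L_N^q(\Gamma,w_q)$ at the level $q$.
\end{theorem}

Condition (i) is due to Nekvinda \cite{N04}. It follows from the usual decay condition $|p(x)-p_\infty|\le C/\log(e+|x|)$, and it is automatic for compact $\Gamma$. In the compact case the criterion says that $A$ is locally Fredholm at every point $t$ on $L_N^{p(t)}(\Gamma,w_t)$, where $w_t\in A_{p(t)}$ is any weight equal to $w$ near $t$ (see Lemma~\ref{le:local}). Condition (ii) is a quantitative form of slow oscillation. It holds for Lerner's exponent $\alpha+\sin(\log\log|x|)$ from \cite{L05}, which is the motivating example in \cite{KS11}.

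When the singularities are isolated, the local conditions become global ones. No restriction on the type of the singularities is needed.

\begin{corollary}\label{co:curves}
Let $\Gamma$ be a composed Carleson curve, let $X=L_N^{p(\cdot)}(\Gamma,w)$ be admissible, and let $p$ satisfy \eqref{eq:LH}. Let $F=\{t_1,\dots,t_m\}\subset\Gamma$ contain the endpoints of all arcs of $\Gamma$. Suppose that $a=a_1\cdots a_m$, where $a_j$ is invertible in $L^\infty_{N\times N}(\Gamma)$, continuous on $\Gamma\setminus\{t_j\}$, and equal to $I$ near $F\setminus\{t_j\}$. Put $Y_j:=L_N^{p(t_j)}(\Gamma,w_{t_j})$. Then $aP+Q$ is Fredholm on $X$ if and only if $a_jP+Q$ is Fredholm on $Y_j$ for every $j$. In this case
\[
\Ind(aP+Q;X)=\sum_{j=1}^m\Ind(a_jP+Q;Y_j).
\]
\end{corollary}

Every invertible $a$ that is continuous off $F$ is such a product, because $GL_N(\C)$ is connected. For piecewise continuous $a_j$, the operators on the right are covered by \cite{BBKS99}. This settles the case of finitely many jumps on arbitrary composed Carleson curves, which, as noted in \cite{KS11}, lay outside the earlier approaches. Our results do not decide questions about constant exponents themselves, such as the invertibility of $bP+Q$ for almost periodic $b$.

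One might hope that the extra weight can be dropped whenever $p$ is continuous and has a limit at infinity. This is not so.

\begin{theorem}\label{th:example}
There is an exponent $p$ on $\R$ satisfying \eqref{eq:LH}, with $p(x)\to2$ as $|x|\to\infty$, such that $L^{p(\cdot)}(\R)$ is admissible and the following holds.
\begin{enumerate}[(a)]
\item There is a weight $w$ with
\begin{equation}\label{eq:Ap}
\sup_B|B|^{-1}\|w\chi_B\|_{p(\cdot)}\|w^{-1}\chi_B\|_{p'(\cdot)}<\infty
\end{equation}
such that neither $M$ nor $S$ is bounded on $L^{p(\cdot)}(\R,w)$.
\item There is a continuous unimodular function $a$ on $\R$ such that $aP+Q$ is invertible on $L^2(\R)$ but is not Fredholm on $L^{p(\cdot)}(\R)$.
\end{enumerate}
\end{theorem}

Under \eqref{eq:LH} and the decay condition, \eqref{eq:Ap} characterizes the boundedness of $M$ on the weighted space \cite{CDH11}. Diening and H\"ast\"o \cite{DH08} (see also \cite{CW17}) conjectured that \eqref{eq:Ap} remains sufficient as soon as $M$ is bounded on the unweighted space. Part (a) refutes this conjecture. In the earlier counterexamples to the sufficiency of \eqref{eq:Ap} that we know \cite{Ko08,L10}, the operator $M$ is unbounded already for $w=1$.

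Section~\ref{sec:densities} is about admissible densities. In Section~\ref{sec:aux} we prove a local principle and show that the exponent of every admissible space commutes with $\cW$ modulo compact operators. Section~\ref{sec:key} contains the key lemma, and Section~\ref{sec:main} the proof of Theorem~\ref{th:main}. Theorem~\ref{th:explicit} and Corollary~\ref{co:curves} are proved in Section~\ref{sec:explicit}, and Theorem~\ref{th:example} in Section~\ref{sec:example}.

Here is the idea of the proof of Theorem~\ref{th:main}. Put
\begin{equation}\label{eq:U}
d\nu:=\sigma\,dx,\qquad Uf:=w\sigma^{-1/p}f,\qquad T:=UAU^{-1}.
\end{equation}
The single map $U$ is an isometry of $X$ onto $L_N^{p(\cdot)}(\nu)$ and of $X_{s,\sigma}$ onto $L_N^s(\nu)$ for every $s\in(1,\infty)$. If $p$ is close to $q$ and $|u|$ is neither very large nor very small, then $|u|^p$ is close to $|u|^q$. A density that dominates countably many test functions therefore transfers them from $X$ to $X_{q,\sigma}$.

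The opposite direction is harder. A test function in $X_{q,\sigma}$ can be cut into pieces of moderate size, but these pieces may have a tiny modular, and a norm inequality in $X$ then says nothing useful about them. We overcome this by maximizing a perturbation of $\rho(f)-\rho(Af/c)$ over the unit ball. The maximum is attained at an interior point $f_0$. Comparing $f_0$ with $f_0\pm f$ gives a modular inequality for arbitrarily small $f$, whose error terms are of lower order once $\sigma$ dominates $|wf_0|^p+|wAf_0|^p$. For averaging and maximal operators, modular inequalities with integrable error terms go back to Diening \cite{D05}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Admissible densities}\label{sec:densities}
\subsection{Muckenhoupt weights}
Let $\|b\|_*:=\sup_B|b-b_B|_B$ be the seminorm of $BMO(\Gamma)$. We use the John--Nirenberg inequality and the following classical facts, which hold on spaces of homogeneous type (see \cite{CJR83,CR80,ST89}).
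\begin{enumerate}
\item[(W1)] If $v\in A_q$, then the norm of $M$ on $L^q(\Gamma,v)$ is bounded in terms of $q$ and $[v]_q$.
\item[(W2)] If $u_1,u_2\in A_1$, then $[u_2^{1/q}u_1^{-1/q'}]_q$ is bounded in terms of their $A_1$ constants. Every $v\in A_2$ has the form $(u_2/u_1)^{1/2}$ with $u_1,u_2\in A_1$.
\item[(W3)] Given $q$ and $R$, there are $\delta,R'>0$ such that $[v]_q\le R$ implies $\|\log v\|_*\le R'$ and $[ve^b]_q\le R'$ for all real $b$ with $\|b\|_*\le\delta$.
\item[(W4)] If $0<Mf<\infty$ a.e., then $\|\log Mf\|_*\le C$, where $C$ depends only on $\Gamma$.
\end{enumerate}

\subsection{Existence of admissible densities}
The next construction adapts the iteration of \cite{CJR83}.

\begin{lemma}\label{le:density}
Given finitely many admissible spaces and $R>0$, there is a constant $C$ with the following property. Every $h\ge0$ with $\|h\|_1<R$ has a majorant $\sigma$ with $\|\sigma\|_1\le2R$ that is an admissible density for each of the spaces, with $A_1$ constants at most $C$.
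\end{lemma}

\begin{proof}
We may assume that $h>0$. To each space we attach the two maps
\[
\sigma\mapsto\big(wM(w^{-1}\sigma^{1/p})\big)^p,
\qquad
\sigma\mapsto\big(w^{-1}M(w\sigma^{1/p'})\big)^{p'},
\]
and we let $\Theta$ be the sum of all these maps. It is monotone, and by admissibility there is an $\eps\in(0,1)$ such that $\|\sigma\|_1\le2R$ implies $\eps\|\Theta\sigma\|_1\le R$. The sequence $\sigma_0:=h$, $\sigma_{k+1}:=h+\eps\Theta\sigma_k$ increases, and $\|\sigma_k\|_1\le 2R$. By monotone convergence its limit satisfies $\sigma=h+\eps\Theta\sigma$. Hence $\Theta\sigma\le\sigma/\eps$, which gives the assertion with $C=1/\eps$.
\qed
\end{proof}

For $u_1=w^{-1}\sigma^{1/p}$ and $u_2=w\sigma^{1/p'}$ we have $u_2^{1/q}u_1^{-1/q'}=w\sigma^{1/q-1/p}$. So Lemma~\ref{le:supply} follows from Lemma~\ref{le:density} and (W2). Since $\sigma=u_1u_2$ and $u_i$ is comparable to $Mu_i$, property (W4) also shows that $\log\sigma\in BMO$.

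\subsection{Extrapolation}
We need the following form of Rubio de Francia's theorem; compare \cite{CW17}.

\begin{lemma}\label{le:extrapolation}
Let $X=L_N^{p(\cdot)}(\Gamma,w)$. Suppose that every $h\ge0$ with $\|h\|_1\le2$ has a positive majorant $\sigma$ such that $\|\sigma\|_1\le R$ and $[w\sigma^{1/2-1/p}]_2\le R$. Then $X$ is admissible, and for every operator $A$ satisfying \eqref{eq:W},
\begin{equation}\label{eq:extrapolation}
\|A\|_{X\to X}\le C\sup_{[v]_2\le R}\|A\|_{L_N^2(\Gamma,v)\to L_N^2(\Gamma,v)}.
\end{equation}
Every admissible space satisfies the hypothesis for some $R$.
\end{lemma}

\begin{proof}
Given unit vectors $f\in X$ and $g\in X'$, take $h=|wf|^p+|g/w|^{p'}$ and $v=w\sigma^{1/2-1/p}$. Then $|vf|\le\sigma^{1/2}$ and $|g/v|\le\sigma^{1/2}$. Hence $\int Mf\,|g|\le C$ by (W1), and by symmetry $\int|f|\,Mg\le C$. So $X$ is admissible. In particular, the bounded functions with compact support belong to $X$, and they are dense in it. For such $f$, the same estimate with $|Af|$ in place of $Mf$ gives \eqref{eq:extrapolation}. The last assertion follows from Lemma~\ref{le:density} and (W2).
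\qed
\end{proof}

The extensions of $A$ to two admissible spaces agree on their intersection, since the truncations of a function converge in both norms.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Auxiliary results}\label{sec:aux}
From now on and until Section~\ref{sec:example}, the space $X=L_N^{p(\cdot)}(\Gamma,w)$ is admissible and $A\in\cW$.

\subsection{Small changes of the weight}
The argument below is taken from \cite{CRW76}.

\begin{lemma}\label{le:CRW}
Let $v\in A_q$. There are $C,\delta>0$ such that, for real $b$ with $\|b\|_*\le\delta$, the operators $e^bAe^{-b}I-A$ and $[A,b]$ have norms at most $C\|b\|_*$ on $L_N^q(\Gamma,v)$.
\end{lemma}

\begin{proof}
By (W3) and Lemma~\ref{le:extrapolation}, the operators $e^{zb}Ae^{-zb}I$ are uniformly bounded on $L_N^q(\Gamma,v)$ for $|z|\,\|b\|_*\le2\delta$ if $\delta$ is small. They depend analytically on $z$, as one sees by testing on bounded functions supported in bounded sets on which $b$ is bounded. It remains to apply Cauchy's estimates.
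\qed
\end{proof}

\subsection{Compact operators}
The next lemma is a version of extrapolation of compactness \cite{HL23,LN23}.

\begin{lemma}\label{le:compact}
An operator $K$ that satisfies \eqref{eq:W} and is compact on $L_N^2(\Gamma)$ is compact on every admissible space.
\end{lemma}

\begin{proof}
Partition $\Gamma$ into the Voronoi cells of a maximal $1/k$-separated set. Let $E_k$ replace a function by its mean on each cell meeting $\{|x|\le k\}$, and by zero elsewhere. Then $E_k$ has finite rank, $|E_kf|\le CMf$, and $E_k\to I$ strongly on $L_N^2(\Gamma)$. The operators $K-E_kK$ satisfy \eqref{eq:W} uniformly in $k$ and tend to zero in norm on $L_N^2(\Gamma)$. By (W3), for each $R$ there is an $\eps>0$ such that $[v^{1+\eps}]_2$ is bounded for $[v]_2\le R$. Interpolation between the weights $1$ and $v^{1+\eps}$ shows that $K-E_kK\to0$ on $L_N^2(\Gamma,v)$ uniformly for $[v]_2\le R$. Now use \eqref{eq:extrapolation}.
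\qed
\end{proof}

\subsection{Automatic regularity of the exponent}
\begin{lemma}\label{le:commutator}
For every $\phi\in C(\R)$, the commutator $[A,\phi\circ p]$ is compact on every admissible space over $\Gamma$.
\end{lemma}

\begin{proof}
We claim that $|p-p_{B_k}|_{B_k}\to0$ for every sequence of balls whose radii tend to $0$, or, when $\Gamma=\R^d$, whose radii or centers tend to infinity. Suppose not. Since $p$ is bounded, after passing to a subsequence we find $c>0$, $q_1<q_2$, and sets $E_k,F_k\subset B_k$ of measure at least $2c|B_k|$ such that $p\le q_1$ on $E_k$ and $p\ge q_2$ on $F_k$. Passing to a further subsequence, we may assume that either the balls are disjoint, or the balls smaller than $B_k$ have total measure at most $c|B_k|$. In the second case we remove the smaller balls from $E_k$ and $F_k$. Then all these sets are pairwise disjoint and have measure at least $c|B_k|$.

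Work in the scalar space $X$ and put
\[
f:=\sum_{k=1}^n\frac{\chi_{F_k}}{\|\chi_{F_k}\|_X},
\qquad
g:=\sum_{k=1}^n\frac{\chi_{E_k}}{\|\chi_{E_k}\|_X}.
\]
Each summand has modular $1$, so $\|f\|_X\le n^{1/q_2}$ and $\|g\|_X\ge n^{1/q_1}$. From $c\chi_{F_k}\le M\chi_{E_k}$ we get $\|\chi_{F_k}\|_X\le C\|\chi_{E_k}\|_X$, whence $g\le CMf$. Thus $n^{1/q_1}\le Cn^{1/q_2}$ for all $n$, which is absurd.

A bounded function with the property just proved is a limit of compactly supported Lipschitz functions in the seminorm $\|\cdot\|_*$. For $\R^d$ this is Uchiyama's lemma \cite{U78}; for compact $\Gamma$ it is Sarason's description of $VMO$ (see \cite[Section~2.4]{HMT10}). By Lemma~\ref{le:CRW}, the operator $[A,p]$ is compact on $L_N^2(\Gamma)$, and by Lemma~\ref{le:compact} it is compact on all admissible spaces. Finally, approximate $\phi$ by polynomials on $\cR(p)$.
\qed
\end{proof}

By Lemma~\ref{le:compact} and uniform approximation, $[A,\phi]$ is also compact on every admissible space if $\phi\in C(\Gamma)$ is constant outside a bounded set.

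\subsection{Local principle}
We use Simonenko's local principle \cite{Si65} in the following form.

\begin{lemma}\label{le:local}
Let $Y$ be an admissible space over $\Gamma$.
\begin{enumerate}[(a)]
\item The operator $A$ is Fredholm on $Y$ if and only if it is locally Fredholm on $Y$ at every level $q\in\cR(p)$.
\item If $\Gamma$ is compact and $p$ is continuous, then $A$ is locally Fredholm on $Y$ at the level $q$ if and only if it is so at every point $t$ with $p(t)=q$.
\item If $v_1,v_2\in A_q$ are comparable near a level or a point, then $A$ is locally Fredholm there on $L_N^q(\Gamma,v_1)$ if and only if it is so on $L_N^q(\Gamma,v_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a weakly null sequence of unit vectors \emph{singular} if $Af_n\to0$. As $Y$ is reflexive, $A$ is Fredholm if and only if neither $A$ nor $A^*$ has a singular sequence. The weak topology is metrizable on bounded sets, so we may form diagonal sequences. In particular, $\cJ_q(A;Y)=0$ if and only if some singular sequence is concentrated at the level $q$. The arguments below apply equally to $A^*$.

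(a) Let $\{f_n\}$ be singular. Take a finite continuous partition of unity $\{\phi_i\}$ on $\cR(p)$ with supports of diameter less than $1/k$. For some $i$, the sequence $(\phi_i\circ p)f_n$ does not tend to zero. By Lemma~\ref{le:commutator}, a normalized subsequence of it is singular. Along a subsequence of the numbers $k$, the chosen supports converge to a point $q\in\cR(p)$. A diagonal sequence is then singular and concentrated at the level $q$. The converse is obvious.

(b) Repeat this argument with partitions of unity on $\Gamma$.

(c) Let $\{f_n\}$ be singular in $L_N^q(\Gamma,v_1)$ and concentrated at the given level or point. Choose a cut-off function $\phi$ that depends continuously on $p(x)$ or on $x$, respectively, equals $1$ near the level or point, and is supported where the weights are comparable. For large $n$ we have $f_n=\phi f_n$. In $L_N^q(\Gamma,v_2)$, these functions are bounded away from zero and tend weakly to zero, and $\phi Af_n\to0$. Also $(1-\phi)Af_n=[A,\phi]f_n\to0$ there, by compactness.
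\qed
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From norm inequalities to modular inequalities}\label{sec:key}
Given an admissible density $\sigma$, we use the notation \eqref{eq:U}. In this section and the next, $\|\cdot\|_s$ is the norm of $L_N^s(\nu)$. By Lemmas~\ref{le:supply} and~\ref{le:extrapolation}, the operator $T$ is bounded on $L_N^s(\nu)$ for all $s\in(1,\infty)$. We say that $\sigma$ \emph{dominates} $h$ if $h\le C\sigma$ for some constant $C$. Countably many nonnegative integrable functions are always dominated by a single integrable function. We also fix a dense sequence $\{\psi_i\}$ in $X'$.

\subsection{Technical lemma}
The following lemma replaces a test function by a piece of it of moderate size. The estimate for truncations in its proof comes from the commutator theory of Jawerth, Rochberg and Weiss \cite{JRW86}.

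\begin{lemma}\label{le:flat}
Let $1<q<\infty$ and $0<c_1<c_2$. There is an $\eta>0$ with the following property. If $\|Tg\|_q<c_1\|g\|_q$, then there are a set $E\subset\{g\ne0\}$ of positive measure and a function $u$ such that
\[
|u|\le\chi_E,\qquad\|u\|_q^q\ge\eta\,\nu(E),\qquad\|Tu\|_q\le c_2\|u\|_q.
\]
\end{lemma}

\begin{proof}
Put $G:=|g|+|Tg|$ and, for $s\in\R$ and $\lambda=e^s$,
\[
D_s:=T(\chi_{\{G>\lambda\}}g)-\chi_{\{G>\lambda\}}Tg
=\chi_{\{G\le\lambda\}}Tg-T(\chi_{\{G\le\lambda\}}g).
\]
Fix $1<r_0<q<r_1<\infty$. The inequality $y^q\le\lambda^{q-r_0}y^{r_0}+\lambda^{q-r_1}y^{r_1}$ and the two expressions for $D_s$ give
\[
\|D_s\|_q^q\le C\lambda^{q-r_0}\int_{\{G>\lambda\}}G^{r_0}d\nu+C\lambda^{q-r_1}\int_{\{G\le\lambda\}}G^{r_1}d\nu.
\]
By Fubini's theorem, $\int_\R\|D_s\|_q^q\,ds\le C\|G\|_q^q\le C\|g\|_q^q$. Hence for every $L>0$ there is an $s$ with
\[
\sum_{k\in\Z}\|D_{s+kL}\|_q^q\le CL^{-1}\|g\|_q^q.
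\]
Let $\chi_k$ be the characteristic function of $\{s+kL<\log G\le s+(k+1)L\}$. Since $T(\chi_kg)=\chi_kTg+D_{s+kL}-D_{s+(k+1)L}$, we have
\[
\Big(\sum_k\|T(\chi_kg)\|_q^q\Big)^{1/q}\le(c_1+CL^{-1/q})\|g\|_q.
\]
We can therefore fix $L$ and $\kappa>0$, independently of $g$, so that
\[
\sum_k\big(\|T(\chi_kg)\|_q^q+\kappa\|\chi_kG\|_q^q\big)<c_2^q\|g\|_q^q=c_2^q\sum_k\|\chi_kg\|_q^q.
\]
For some $k$ the strict inequality holds between the $k$-th terms. The function $u:=e^{-s-(k+1)L}\chi_kg$ and the set $E:=\{u\ne0\}$ have the required properties, with $\eta=\kappa e^{-qL}c_2^{-q}$.
\qed
\end{proof}

\subsection{Key lemma}
We recall a special case of Stegall's variational principle.

\begin{theorem}[{see \cite{St78}}]\label{th:Stegall}
Let $\Psi$ be a bounded continuous real function on the closed unit ball of a reflexive Banach space. There are continuous real-linear functionals $\ell$ of arbitrarily small norm such that $\Psi+\ell$ attains its maximum on the ball.
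\end{theorem}

\begin{lemma}\label{le:key}
Let $1<r<\min\{2,p_-\}$. There is an $h\in L^1(\Gamma)$ with the following property. Let $\sigma$ be an admissible density dominating $h$, let $q\in\cR(p)$, and let $c$ be a rational number with $0<c<\cJ_q(A;X)$. Then there is a $\delta>0$, and for each $\eps\in(0,1)$ a constant $C_\eps$, such that
\begin{equation}\label{eq:key}
(1-\eps)\int|u|^pd\nu\le(1+\eps)\int|Tu/c|^pd\nu+C_\eps\int(|u|+|u|^r)\,d\nu
\end{equation}
for all bounded $u$ that vanish outside $\{|p-q|<\delta\}$ and satisfy $\int|u|^pd\nu<\delta$.
\end{lemma}

\begin{proof}
For an open interval $J$, let $X_J$ be the subspace of functions in $X$ vanishing outside $\{p\in J\}$. Consider the countable set of all tuples $(J,n,c,c')$, where $J$ has rational endpoints, $n\in\N$, and $0<c<c'$ are rational, such that every unit vector $f\in X_J$ satisfies
\begin{equation}\label{eq:alternative}
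\|Af\|_X\ge c'\qquad\mbox{or}\qquad\sum_{i=1}^n|\langle f,\psi_i\rangle|\ge\frac1n.
\end{equation}
For each tuple, put
\[
\Psi(f):=\rho(f)-\rho(Af/c)-2n\sum_{i=1}^n|\langle f,\psi_i\rangle|\qquad(f\in X_J,\ \|f\|_X\le1).
\]
Since $\rho(g)\ge\|g\|_X$ whenever $\|g\|_X\ge1$, we have $\Psi\le\max\{1-c'/c,-1\}<0$ on the unit sphere. On the other hand, $\Psi(0)=0$. By Theorem~\ref{th:Stegall}, for a suitable small $\ell$ the function $\Psi+\ell$ attains its maximum at a point $f_0$ with $\|f_0\|_X<1$. Consequently,
\begin{equation}\label{eq:max}
\tfrac12\big(\Psi(f_0+f)+\Psi(f_0-f)\big)\le\Psi(f_0)
\qquad(f\in X_J,\ \|f\|_X\le1-\|f_0\|_X).
\end{equation}
Let $h\in L^1(\Gamma)$ dominate the functions $|wf_0|^p+|wAf_0|^p$ for all tuples, and all the functions $|\psi_i/w|^{p'}$.

Now let $\sigma,q,c$ be as in the statement, and choose a rational $c'$ with $c<c'<\cJ_q(A;X)$. Then \eqref{eq:alternative} holds for some $J\ni q$ and some $n$. Indeed, otherwise there would be a weakly null sequence of unit vectors, concentrated at the level $q$, with $\|Af_n\|_X<c'$. Let $f_0$ correspond to this tuple. The functions $Uf_0$ and $UAf_0$ are bounded, and $|\langle f,\psi_i\rangle|\le C\int|Uf|\,d\nu$ for $i\le n$. Put
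\[
\Delta_p(\xi,\zeta):=\tfrac12\big(|\xi+\zeta|^p+|\xi-\zeta|^p\big)-|\xi|^p\qquad(\xi,\zeta\in\C^N).
\]
If $\delta$ is small, then \eqref{eq:max} applies to $f=U^{-1}u$ and yields
\begin{equation}\label{eq:Delta}
\int\Delta_p(Uf_0,u)\,d\nu\le\int\Delta_p(UAf_0/c,Tu/c)\,d\nu+C\int|u|\,d\nu.
\end{equation}
Uniformly for $\xi$ in a bounded set and $p\in[p_-,p_+]$, we have
\[
\big|\Delta_p(\xi,\zeta)-|\zeta|^p\big|\le\eps|\zeta|^p+C_\eps|\zeta|^r.
\]
For large $\zeta$ this holds because $\Delta_p(\xi,\zeta)/|\zeta|^p\to1$. For bounded $\zeta$ it holds because the gradient of $|\cdot|^p$ is H\"older continuous of order $r-1$ on bounded sets. Inserting this estimate into \eqref{eq:Delta} and using $\|Tu\|_r\le C\|u\|_r$, we obtain \eqref{eq:key}.
\qed
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main result}\label{sec:main}
\subsection{Lower estimate}
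\begin{lemma}\label{le:lower}
If an admissible density $\sigma$ dominates the function $h$ of Lemma~{\rm\ref{le:key}}, then $\cJ_q(A;X_{q,\sigma})\ge\cJ_q(A;X)$ for all $q\in\cR(p)$.
\end{lemma}

\begin{proof}
Suppose that $\cJ_q(A;X_{q,\sigma})<c_0<c_1<c_2<c<\cJ_q(A;X)$, where $c$ is rational. There is a weakly null sequence of unit vectors $g_k\in L_N^q(\nu)$, concentrated at the level $q$, with $\|Tg_k\|_q\le c_0$.

The measure $\nu$ is finite and has no atoms. So for each $n$ there are finitely many functions $\phi_i\ge0$, continuous and constant outside a bounded set, such that $\sum_i\phi_i^q=1$ and $\nu(\{\phi_i\ne0\})<1/n$. The commutators $[T,\phi_i]$ are compact, and therefore, for large $k$,
\[
\sum_i\|T(\phi_ig_k)\|_q^q<c_1^q=c_1^q\sum_i\|\phi_ig_k\|_q^q.
\]
Thus Lemma~\ref{le:flat} applies to one of the functions $\phi_ig_k$ with $k\ge n$. We obtain a sequence $\{u_n\}$ concentrated at the level $q$ and sets $E_n$ such that
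\begin{equation}\label{eq:un}
|u_n|\le\chi_{E_n},\qquad 0<m_n:=\nu(E_n)\to0,\qquad\|u_n\|_q^q\ge\eta m_n,\qquad\|Tu_n\|_q\le c_2\|u_n\|_q.
\end{equation}

Let $1<s<\infty$. The sequence $m_n^{-1/s}u_n$ is bounded in $L_N^s(\nu)$, and it is weakly null because $m_n\to0$. Since $(p-q)Tu_n=T((p-q)u_n)-[T,p]u_n$, Lemma~\ref{le:commutator} gives $\|(p-q)Tu_n\|_s=o(m_n^{1/s})$. By H\"older's inequality,
\[
\int|p-q|\,\big(|u_n|^s+|Tu_n|^s\big)\,d\nu=o(m_n).
\]
For $y\ge0$ we have $|y^p-y^q|\le C|p-q|(y^r+y^{p_++1})$. Hence, for every fixed $\lambda>1$,
\[
\int|\lambda u_n|^pd\nu=\lambda^q\|u_n\|_q^q+o(m_n),
\qquad
\int|\lambda Tu_n/c|^pd\nu=(\lambda/c)^q\|Tu_n\|_q^q+o(m_n).
\]
Choose $\eps$ so that $\tau:=1-\eps-(1+\eps)(c_2/c)^q>0$. For large $n$, inequality \eqref{eq:key} applies to $\lambda u_n$. Dividing it by $m_n$, using \eqref{eq:un}, and letting $n\to\infty$, we get
\[
\tau\eta\lambda^q\le C_\eps(\lambda+\lambda^r).
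\]
This is false for large $\lambda$, because $q>r>1$.
\qed
\end{proof}

\subsection{Upper estimate}
\begin{lemma}\label{le:upper}
There is an $h\in L^1(\Gamma)$ such that $\cJ_q(A;X_{q,\sigma})\le\cJ_q(A;X)$ for all $q\in\cR(p)$ and all admissible densities $\sigma$ dominating $h$.
\end{lemma}

\begin{proof}
For $m\in\N$, consider the $O(m)$ intervals $J=(\frac{k-1}m,\frac{k+1}m)$, $k\in\Z$, that meet $\cR(p)$. Let $2J$ be the concentric interval of twice the length. Let $c_J$ be the infimum of $\liminf\|Af_n\|_X$ over all weakly null sequences of unit vectors in $X_J$. Then $c_J\le\cJ_q(A;X)$ for $q\in J\cap\cR(p)$. For every such sequence, $\chi_{\{p\notin2J\}}Af_n\to0$ by Lemma~\ref{le:commutator}. So we can choose unit vectors $f_{m,J}\in X_J$ with
\[
\|Af_{m,J}\|_X\le c_J+\frac1m,\qquad
\|\chi_{\{p\notin2J\}}Af_{m,J}\|_X\le2^{-m},\qquad
\sum_{i=1}^m|\langle f_{m,J},\psi_i\rangle|\le\frac1m.
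\]
The function
\[
h:=\sum_{m=1}^\infty m^{-3}\sum_J\big(|wf_{m,J}|^p+|wAf_{m,J}|^p\big)
\]
is integrable.

Let $\sigma$ dominate $h$, let $q\in\cR(p)$, and let $c>\cJ_q(A;X)$. For each $m$ choose $J\ni q$ and put $u_m:=Uf_{m,J}$. Let $y_m$ denote either $|u_m|$ or $|Tu_m|/c$. Then $y_m\le Cm^3$, and the integrals $\int y_m^pd\nu$ are bounded. We compare them with $\int y_m^qd\nu$ on three sets.

On $\{p\notin2J\}$, H\"older's inequality gives $\int y_m\,d\nu\le C2^{-m}$, so both integrals tend to zero. On $\{y_m<1/m\}$ both are at most $\nu(\Gamma)/m$. On the remaining set, $|p-q|\le3/m$ and $1/m\le y_m\le Cm^3$, so $y_m^{q-p}\to1$ uniformly. Hence $\int(y_m^q-y_m^p)\,d\nu\to0$. It follows that
\[
\|u_m\|_q\to1,\qquad\limsup_{m\to\infty}\|Tu_m\|_q\le c.
\]
The sequence $\{u_m\}$ is weakly null in $L_N^{p(\cdot)}(\nu)$, so its pairings with bounded functions tend to zero. Being bounded in $L_N^q(\nu)$, it is weakly null there too. It is concentrated at the level $q$, and thus $\cJ_q(A;X_{q,\sigma})\le c$.
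\qed
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
The spaces $X$ and $X'$ have the same admissible densities, and $(X')_{q',\sigma}=(X_{q,\sigma})'$. Apply Lemmas~\ref{le:lower} and~\ref{le:upper} to $A-zI$ on $X$ and to $A^*-\bar zI$ on $X'$, for all $z$ in a countable dense subset of $\C$. Let $h$ dominate all the resulting functions. If $A$ is Fredholm on $X$, we also let $h$ dominate $|wf|^p$ and $|g/w|^{p'}$ for $f$ and $g$ in fixed bases of $\Ker(A;X)$ and $\Ker(A^*;X')$.

(a) The equality holds for $z$ in the dense set, and both of its sides are $1$-Lipschitz in $z$. The same is true for the adjoint operators.

(b) This follows from part (a), its analogue for the adjoints, and Lemma~\ref{le:local}(a) with $Y=X$.

(c) The space $U\Ker(A;X)$ consists of bounded functions. Since $\nu$ is finite, $L_N^\infty(\nu)\subset L_N^{p_+}(\nu)\subset L_N^{p(\cdot)}(\nu)$. Hence $\Ker(A;X)=\Ker(A;X_{p_+,\sigma})$. In the same way, $\Ker(A^*;X')=\Ker(A^*;(X_{p_-,\sigma})')$.
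\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Log-H\"older exponents}\label{sec:explicit}
\subsection{Elimination of the density}
We use one half of the Garnett--Jones theorem \cite{GJ78}: if $e^{f/\theta}\in A_2$ for some $\theta>0$, then $f$ is the sum of a bounded function and a function $b$ with $\|b\|_*\le C\theta$, where $C$ depends only on $\Gamma$. Indeed, $f=\frac\theta2\log(u_2/u_1)$ by (W2), and by (W4) one can take $b=\frac\theta2\log(Mu_2/Mu_1)$.

Recall also that, for $\ell\in BMO(\R^d)$ and the ball $B$ with center $x_B$ and radius $r$,
\begin{equation}\label{eq:growth}
|\ell_B|\le C\big(\|\ell\|_*+|\ell_{B(0,1)}|\big)L(B),
\qquad L(B):=\log(e+|x_B|+r+1/r).
\end{equation}

\begin{lemma}\label{le:elimination}
Under the hypotheses of Theorem~{\rm\ref{th:explicit}}, there is an $h_0\in L^1(\Gamma)$ with the following property. For every admissible density $\sigma\ge h_0$ and every $q\in\cR(p)$, there are real functions $b$ with arbitrarily small $\|b\|_*$ such that $\sigma^{1/q-1/p}$ is comparable to $\omega^{1/p-1/q}e^b$ near the level $q$.
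\end{lemma}

\begin{proof}
Let $\beta$ be the function $1/q-1/p$ truncated to $[-\eps,\eps]$. It equals $1/q-1/p$ near the level $q$, and $|\beta(x)-\beta(y)|\le|p(x)-p(y)|$. In each case we shall find $\ell\in BMO$, independent of $\eps$, such that $\sigma^{1/q-1/p}$ is comparable to $\omega^{1/p-1/q}e^{\beta\ell}$ near the level $q$, and
\begin{equation}\label{eq:GJ}
\exp\big(\beta\ell/(C_0\eps)\big)\in A_2
\end{equation}
with $C_0$ independent of $\eps$. The Garnett--Jones theorem then finishes the proof. To verify \eqref{eq:GJ} we use, for a ball $B$ and a point $y$, the inequality
\begin{equation}\label{eq:product}
|\beta(x)\ell(x)-\beta(y)\ell_B|\le\eps|\ell(x)-\ell_B|+|\beta(x)-\beta(y)|\,|\ell_B|.
\end{equation}
The first term on the right is handled by the John--Nirenberg inequality. The $A_2$ constant in \eqref{eq:GJ} may depend on $\eps$.

(i) Put $h_0:=c^{1/|p-p_\infty|}$, with $h_0:=0$ where $p=p_\infty$, and $\ell:=\log^+\sigma$. The function $|p-p_\infty|\log^+(1/\sigma)$ is bounded, and $|p-q|\le|p-p_\infty|$ near the level $q$. This gives the comparability. By Jensen's inequality, $\ell_B\le C\log(e+1/r)$ for balls of radius $r$. So, by \eqref{eq:LH}, the last term in \eqref{eq:product} is uniformly bounded for $x,y\in B$, and \eqref{eq:GJ} follows.

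(ii) Put $h_0:=\omega^{-1}\log^{-2}(e+|x|)$ and $\ell:=\log(\sigma\omega)$. The comparability is then an equality. If $r\le(1+|x_B|)/10$, the two conditions on $p$ give $|\beta(x)-\beta(y)|\le C/L(B)$ for $x,y\in B$. By \eqref{eq:growth}, the last term in \eqref{eq:product} is again bounded.

Any other ball lies in a ball $B=B(0,R)$ with $R>1$ and comparable measure, so it remains to consider such $B$. Jensen's inequality gives $\ell_B\le C$, while $\sigma\ge h_0$ gives $\ell_B\ge-2\log\log(e+R)$. For $x\in B$ and $|y|=R$,
\[
|\beta(x)-\beta(y)|\le C\,\frac{1+\log(R/|x|)}{\log(e+R)}.
\]
This follows by summing over dyadic annuli if $|x|\ge\sqrt R$, and it is trivial otherwise. Hence the last term in \eqref{eq:product} is at most $C_\eps+\eps\log(R/|x|)$. If $C_0$ is large, this implies \eqref{eq:GJ} by the Cauchy--Schwarz inequality.
\qed
\end{proof}

\subsection{Proof of Theorem~\ref{th:explicit}}
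Choose an admissible density $\sigma\ge h+h_0$, where $h$ and $h_0$ come from Theorem~\ref{th:main} and Lemma~\ref{le:elimination}. Fix $q\in\cR(p)$, put $v:=w\sigma^{1/q-1/p}\in A_q$, and let $b$ be as in Lemma~\ref{le:elimination}. If $\|b\|_*$ is small, then $ve^{-b}\in A_q$ by (W3). This weight is comparable to $w\omega^{1/p-1/q}$ near the level $q$. Multiplying it by a function bounded above and below, we obtain a weight $w_q$ as required.

Now let $w_q$ be any such weight. If $A$ is locally Fredholm at the level $q$ on $L_N^q(\Gamma,v)$, then by Lemma~\ref{le:CRW} so is $e^{-b}Ae^bI$, provided $\|b\|_*$ is small enough. This means that $A$ is locally Fredholm at the level $q$ on $L_N^q(\Gamma,ve^{-b})$. By Lemma~\ref{le:local}(c), the same holds on $L_N^q(\Gamma,w_q)$. The converse is obtained by passing from $w_q$ to $w_qe^b$ and then to $v$. It remains to apply Theorem~\ref{th:main}(b).
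\qed

\subsection{Proof of Corollary~\ref{co:curves}}
Write $\simeq$ for equality modulo compact operators. By Lemma~\ref{le:compact}, for operators in $\cW$ it suffices to check this on $L_N^2(\Gamma)$. A Carleson arc is contained in a Carleson Jordan curve \cite{BBKS99}, and $S^2=I$ on such a curve \cite{BK97}. Since $S$ commutes with continuous functions modulo compact operators, $\phi P^2\simeq\phi P$ for every $\phi\in C(\Gamma)$ vanishing near $F$.

Put $A:=aP+Q$ and $A_j:=a_jP+Q$. For $\phi$ as above, $\phi(a^{-1}P+Q)A\simeq\phi A(a^{-1}P+Q)\simeq\phi I$, and similarly for $A_j$. If $\phi$ is supported close to $t_i$, then $\phi A=\phi A_i$, and $\phi A_j=\phi I$ for $j\ne i$. Thus, on every admissible space, $A$ is locally Fredholm off $F$, the operator $A_j$ is locally Fredholm off $t_j$, and the local conditions for $A$ and $A_j$ at $t_j$ coincide. The criterion now follows from Theorem~\ref{th:explicit} and Lemma~\ref{le:local}.

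The identity $(fP+Q)(gP+Q)=fgP+Q-(f-I)Q(g-I)P$ and a partition of unity show that $A\simeq A_1\cdots A_m$. So we only have to prove that $A_j$ has the same index on $X$ and on $Y_j$. Consider the spaces $Z_\theta$ with the exponents and weights
\[
\frac1{p_\theta}:=\frac{1-\theta}p+\frac\theta{p(t_j)},
\qquad W_\theta:=w^{1-\theta}w_{t_j}^\theta.
\]
Apply Lemma~\ref{le:density} to $Z_0=X$ and $Z_1=Y_j$ with $R=3$. The weights $v_\theta:=W_\theta\sigma^{1/2-1/p_\theta}=v_0^{1-\theta}v_1^\theta$ have uniformly bounded $A_2$ constants for $\theta\in[0,1]$ by H\"older's inequality, and for $\theta$ in a larger segment $[-\eps,1+\eps]$ by (W3). By Lemma~\ref{le:extrapolation}, the corresponding spaces $Z_\theta$ are admissible. They are Calder\'on products of the two extreme spaces and thus form a complex interpolation scale \cite{C64}.

We have $p_\theta(t_j)=p(t_j)$, and $W_\theta=w$ near $t_j$. By Theorem~\ref{th:explicit}, $A_j$ is therefore Fredholm on every $Z_\theta$. The index of a Fredholm operator is locally constant in the interior of a complex interpolation scale \cite{Sh74,KM98}. Hence it is the same for $\theta=0$ and $\theta=1$.
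\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{th:example}}\label{sec:example}
\subsection{The exponent}
We place many copies of one small bump far apart from each other. For $k\ge2$, put
\[
n_k:=\lceil e^{k^3}\rceil,\qquad x_{k,i}:=(n_k+i)e^{4k}\quad(1\le i\le n_k).
\]
The $k$-th block is the union of the intervals $\{|x-x_{k,i}|\le1\}$. On these intervals put
\[
b(x):=\min\{k,\log(1/|x-x_{k,i}|)\},\qquad\phi(x):=k^{-3}b(x),
\]
and let $b=\phi=0$ outside the blocks. For a small $\gamma\in(0,1/10)$ define
\[
1/p:=1/2+\gamma\phi,\qquad w:=e^{\alpha b},\qquad\alpha:=(1-\gamma)/2.
\]
Near the $k$-th block, $|\phi(x)-\phi(y)|\le k^{-3}\min\{k,e^k|x-y|\}$. Hence $p$ satisfies \eqref{eq:LH}, and it tends to $2$ at infinity.

With $L(B)$ as in \eqref{eq:growth}, we claim that
\begin{equation}\label{eq:multiplier}
\sup_BL(B)\,|\phi-\phi_B|_B<\infty.
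\end{equation}
If $|B|\le1$ and $B$ meets the $k$-th block, then $|\phi-\phi_B|_B\le Ck^{-3}\min\{1,e^k|B|\}$ and $L(B)\le C(k^3+\log(1/|B|))$, so the product is bounded. If $|B|>1$, then $L(B)\le C\log(e+|x|)$ for all $x\in B$ with $|x|\ge|B|^{1/2}$. For these $x$ we have $L(B)\phi(x)\le Cb(x)$, and $b_B\le C$. The other points of $B$ contribute at most $C|B|^{-1/2}\log(e+|B|)$ to $L(B)\phi_B$. This proves \eqref{eq:multiplier}.

Admissibility now follows by Lerner's argument \cite{L05}. Given $h\ge0$ with $\|h\|_1\le2$, put $\sigma:=\big(M(\sqrt h+\chi_{[-1,1]})\big)^2$ and $\ell:=\log\sigma$. Then $\sigma\ge h$, and $\|\sigma\|_1$, $\|\ell\|_*$, $|\ell_{B(0,1)}|$ are bounded by absolute constants. By \eqref{eq:growth} and \eqref{eq:multiplier}, so is $\|\phi\ell\|_*$. If $\gamma$ is small, then by (W3) the weights $\sigma^{1/2-1/p}=e^{-\gamma\phi\ell}$ have uniformly bounded $A_2$ constants. We fix such a $\gamma$. By Lemma~\ref{le:extrapolation}, $L^{p(\cdot)}(\R)$ is admissible.

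\subsection{The weight}
Near $x_{k,i}$ the weight $w$ is a truncation of $|x-x_{k,i}|^{-\alpha}$, and $\alpha<1/2$. Hence $w\in A_2$, and $(w^2)_B\le C$ for $|B|\ge1$.

Let us verify \eqref{eq:Ap}. Suppose first that $|B|\le1$; we may assume that $B$ meets the $k$-th block. If $|B|\le e^{-k}$, then $w$ is comparable to a constant on $B$, and the estimate follows from the boundedness of $M$ on $L^{p(\cdot)}(\R)$. If $|B|>e^{-k}$, then on $B$ the functions $w^{\pm1}/\|w^{\pm1}\chi_B\|_{L^2}$ lie between $e^{-k}$ and $e^k$, while $|p-2|+|p'-2|\le Ck^{-2}$. So the two norms in \eqref{eq:Ap} are comparable to the $L^2$ norms, and we use $w\in A_2$.

Now let $|B|>1$. Since $w\ge1$ and $p'\ge2$, we have $\|w^{-1}\chi_B\|_{p'(\cdot)}\le|B|^{1/2}$. Further,
\[
\int_B\big(w|B|^{-1/2}\big)^pdx\le\frac1{|B|}\int_Bw^2|B|^{2\gamma\phi}dx,
\]
and it suffices to bound the right-hand side. Outside the blocks, and on the blocks with $|B|\le e^{4k}$, we have $|B|^{2\gamma\phi}\le C$, so this part contributes at most $C(w^2)_B$. A block with $e^{4k}<|B|\le n_k^2$ occupies a fraction at most $Ce^{-4k}$ of $B$ and contributes at most $Ce^{-4k}e^ke^{5\gamma k}$. A block with $|B|>n_k^2$ contributes at most $2n_ke^k|B|^{2\gamma-1}\le2e^kn_k^{4\gamma-1}$. These bounds are summable in $k$, and \eqref{eq:Ap} follows.

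Put
\[
E_k:=\bigcup_i\,[x_{k,i}-e^{-k},x_{k,i}+e^{-k}],
\qquad
F_k:=\bigcup_i\,[x_{k,i}+1,x_{k,i}+2].
\]
On $E_k$ we have $M\chi_{F_k}\ge1/3$. Also $|S\chi_{F_k}|\to\pi^{-1}\log2$ uniformly on $E_k$, because the distant intervals contribute $O(e^{-4k}\log n_k)$. The functions $p$ and $w$ are constant on each of the two sets, and
\[
\|w\chi_{F_k}\|_{p(\cdot)}=n_k^{1/2},
\qquad
\|w\chi_{E_k}\|_{p(\cdot)}=e^{\alpha k}\big(2n_ke^{-k}\big)^{1/2+\gamma/k^2}\ge n_k^{1/2}e^{\gamma k/2}.
\]
So $M$ and $S$ are unbounded on $L^{p(\cdot)}(\R,w)$, which proves part (a).

\subsection{The coefficient}
Let $H$ be an outer function in the upper half-plane with $|H|=w$ on $\R$. Since $b$ is locally Lipschitz, $H$ is continuous on $\R$. Put $a:=\overline H/H$ and $A:=aP+Q$. For $\varphi\in C_c^\infty(\R)$, let
\[
f:=HP\varphi+\overline HQ\varphi.
\]
We have $1\le w\le(1+|x|)^{1/10}$, so both summands are $O((1+|x|)^{-9/10})$. They belong to $L^2(\R)\cap L^{p(\cdot)}(\R)$ and lie in the ranges of $P$ and $Q$, respectively. Therefore
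\begin{equation}\label{eq:solution}
Af=\overline H\varphi,\qquad Pf=HP\varphi.
\end{equation}
In particular, $A$ has dense range in $L^2(\R)$ and in $L^{p(\cdot)}(\R)$. Replacing $H$ by $1/H$, we see that $\bar aP+Q$ has dense range in $L^2(\R)$ and in $L^{p'(\cdot)}(\R)$. The same is then true for
\[
A^*=(I+P\bar aQ)(\bar aP+Q)(I-Q\bar aP),
\]
whose outer factors are invertible. Hence $A$ is injective on $L^2(\R)$ and on $L^{p(\cdot)}(\R)$.

Since $w\in A_2$, we have $\|f\|_{L^2}\le C\|w\varphi\|_{L^2}=C\|Af\|_{L^2}$. So $A$ is invertible on $L^2(\R)$. If $A$ were Fredholm on $L^{p(\cdot)}(\R)$, it would be invertible there too. Then \eqref{eq:solution} would give $\|wP\varphi\|_{p(\cdot)}\le C\|w\varphi\|_{p(\cdot)}$ for all $\varphi\in C_c^\infty(\R)$, contrary to part (a). This proves part (b).
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
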